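\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Az}{\mathbf{A}_0}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Oi}{\mathcal{O}_{int}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\uL}{\underline{L}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
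\newcommand{\End}{\operatorname{End}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Crystal Bases for Quantum Contragredient Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong, Kang and Kashiwara proved the existence of crystal bases in the
category $\Oi$ attached to a symmetrizable even integral Borcherds-Cartan
matrix. We remove every assumption on the matrix except symmetrizability:
its entries may be arbitrary real numbers of either sign. The category
$\Oi$ is then no longer semisimple, and its simple objects need not be
unitarizable. We prove that each of its objects still has a crystal basis,
that the crystal is determined by the character, and that the tensor
product rule holds. We also show that $\Oi$ is the exact range of a crystal
theory compatible with tensor products. For all symmetrizable real
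Borcherds-Cartan matrices we construct integral global bases.
\end{abstract}

\maketitle

\section*{{\bf Introduction}}

Kashiwara's {\it crystal bases} and {\it global bases} \cite{Kas91} were
first constructed for integrable highest weight modules over symmetrizable
quantum Kac-Moody algebras. Jeong, Kang and Kashiwara \cite{JKK} extended
them to Kang's quantization \cite{Kan95} of the {\it generalized Kac-Moody
algebras} of Borcherds \cite{Bor88}. They introduced a category $\Oi$,
proved that it is semisimple, and obtained crystal bases and global bases
for its objects and for the negative half of the quantum group
\cite[Theorems 7.1 and 9.1]{JKK}. Their matrix has non-positive integers
off the diagonal and even integers on it.

The same restrictions appear in the later theory of abstract crystals
\cite{JKKS}, in the geometric constructions \cite{KS06,LL}, and in Bozec's
crystals for quivers with loops \cite{Boz16}. Joseph and Lamprou \cite{JL}
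constructed path crystals for integral Borcherds-Cartan matrices without
assuming symmetrizability, and Ishii \cite{Ish} related these to Kac-Moody
crystals. Outside the Borcherds-Cartan setting, crystal bases have been
found for particular families. Among them are the polynomial
representations of $\mathfrak{gl}(m|n)$ \cite{BKK}, oscillator modules
\cite{Kwo,KO}, and certain parabolic Verma modules \cite{JKU}.

In this paper, $A$ is an {\it arbitrary} real matrix which can be
symmetrized by non-zero real numbers of any sign. The definition of $\Oi$
involves one index at a time, so it makes sense for $A$. Our main result
(Theorems \ref{thm:tensor} and \ref{thm:main}) is that {\it every module in
$\Oi$ has a crystal basis, its crystal depends only on its character, and
the tensor product rule holds}. Two features of the known theory are lost
in this generality: the category is not semisimple, and the contravariant
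form of a simple module may be indefinite. Both failures occur for
$\mathfrak{sl}_3$ (Example \ref{ex:herm}). The main result is optimal in
the following sense (Theorem \ref{thm:converse}). If the tensor powers of a
module in $\CO$ have string decompositions, and these are respected by the
tensor powers of one lattice, then the module lies in $\Oi$ after rescaling
the rows of $A$.

We do not repeat the grand-loop argument, and we use Kashiwara's theorem
only for the real indices. We realize a module $V$ as a subquotient of
$T\ot V\ot T$, where $T$ is a tensor algebra and each imaginary generator
$f_i$ acts by adding a letter at either end. This gives a crystal lattice
satisfying half of the relations that we need at $q=0$. The dual module
gives a lattice satisfying the other half. The {\it midpoint} of the two
lattices satisfies all of them, and a basis is then built one weight at a
time.

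Next we return to Borcherds-Cartan matrices, now with arbitrary real
entries in the imaginary rows. For these we prove the existence theorems of
\cite{JKK} for both crystal and global bases, the latter over $\Z$ rather
than $\Q$ (Theorem \ref{thm:global}). We have not obtained global bases for
matrices that are not of Borcherds-Cartan type.

Several ingredients have earlier sources. The rescaled Kashiwara operators
for real indices of negative length are those of \cite{BKK}. The tensor
algebra $T$ is suggested by Jurisich's description of generalized Kac-Moody
algebras \cite{Jur98}. The operators on $T\ot V\ot T$ are modelled on
Kashiwara's $e_i'$ and $e_i''$ and on quantum shuffles \cite{Ros98}.
Midpoints of lattices belong to the geometry of norms \cite{GI63}. Our
global bases are deduced from the canonical bases of tensor products
\cite{Lus93,BW16}; see \cite{FL} for a comparison in the opposite
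direction.

\section{{\bf Quantum Contragredient Algebras}}

Let $I$ be a finite or countable set and $A=(a_{ij})_{i,j\in I}$ a real
matrix. We assume only that there are non-zero real numbers $s_i$ with
$s_ia_{ij}=s_ja_{ji}$. The {\it components} of $I$ are those of the graph
joining $i$ and $j$ when $a_{ij}\ne0$. Fix a real vector space $\h$ with
linearly independent $h_i\in\h$ and linearly independent $\al_i\in\h^*$
such that $\al_j(h_i)=a_{ij}$. Put $(\al_i|\al_j)=s_ia_{ij}$ and
$Q_+=\sum_i\Z_{\ge0}\al_i$, and write $\mu\le\nu$ if $\nu-\mu\in Q_+$.

Let $\A=\bigoplus_{t\in\R}\Z q^t$ be the group ring of $\R$, and let $\F$
be its field of fractions. The lowest exponent of $q$ defines a valuation
$\val$ on $\F$. We denote the valuation ring by $\Az$ and its maximal ideal
by $\m$, so that $\Az/\m=\Q$.

In a graded $\F$-vector space with finite-dimensional pieces, a
{\it lattice} is the $\Az$-span $L$ of a homogeneous basis. We write
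$\uL=L/\m L$. Finitely generated torsion-free $\Az$-modules are free. Hence
the image of $L$ in a graded quotient is a lattice, and the intersection of
$L$ with a graded subspace is a lattice there and a direct summand of $L$.

Put $q_i=q^{s_i}$, and define $[n]_i$, $[n]_i!$ and the Gaussian binomial
coefficients as usual, with $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$.

\begin{defi}
The $\F$-algebra $\widetilde U$ is generated by $e_i,f_i$ $(i\in I)$ and
$q^h$ $(h\in\h)$ with the relations
\begin{gather*}
q^0=1,\quad q^hq^{h'}=q^{h+h'},\quad
q^he_iq^{-h}=q^{\al_i(h)}e_i,\quad q^hf_iq^{-h}=q^{-\al_i(h)}f_i,\\
e_if_j-f_je_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
\qquad K_i=q^{s_ih_i}.
\end{gather*}
The {\it quantum contragredient algebra} $U$ is its quotient by the
relations $e_ie_j=e_je_i$ and $f_if_j=f_jf_i$ for $a_{ij}=0$.
\end{defi}

No Serre relations are imposed, so modules over the algebras of \cite{JKK}
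become $U$-modules after extension of scalars. The algebra $U$ is a Hopf
algebra with
\[
\Delta(q^h)=q^h\ot q^h,\quad
\Delta(e_i)=e_i\ot K_i^{-1}+1\ot e_i,\quad
\Delta(f_i)=f_i\ot1+K_i\ot f_i.
\]
In terms of $E_i=q_i^{-1}K_ie_i$ we have
\begin{equation}\label{eq:Ef}
\begin{gathered}
E_jf_i-q^{-(\al_i|\al_j)}f_iE_j=\delta_{ij}\frac{1-K_i^2}{1-q_i^2},\\
\Delta(E_i)=E_i\ot1+K_i\ot E_i.
\end{gathered}
\end{equation}
Let $U_i$ be the subalgebra generated by $e_i$, $f_i$ and all $q^h$.

Replacing $(h_i,s_i)$ by $(th_i,s_i/t)$, with $t\ne0$, multiplies the
$i$-th row of $A$ by $t$. It does not change the Hopf algebra $U$, once
$e_i$ is multiplied by a constant. We call this {\it rescaling a row}.
Using it, we assume that each index is either {\it real} $(a_{ii}=2)$ or
{\it imaginary} $(a_{ii}\le0)$. We put $f_i^{(n)}=f_i^n/[n]_i!$ and
$e_i^{(n)}=e_i^n/[n]_i!$ for real $i$, and $f_i^{(n)}=f_i^n$ for imaginary
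$i$. Let $W$ be the group generated by the reflections
$\mu\mapsto\mu-\mu(h_k)\al_k$ with $k$ real.

\section{{\bf The Category $\Oi$}}

The category $\CO$ consists of the weight modules
$V=\bigoplus_{\mu\in\h^*}V_\mu$ with $\dim V_\mu<\infty$ whose weights lie
in finitely many sets $\la-Q_+$. Only finitely many weights of $V$ lie
above a given one, so we can argue by descending induction on weights. The
dual $V^*=\bigoplus V_\mu^*$ is a $U$-module on which $f_i$ and $E_i$ act
as the transposes of $E_i$ and $f_i$. We call $V$ {\it integrable} if $f_k$
is locally nilpotent for every real $k$. The simple module of highest
weight $\la$ is denoted by $V(\la)$.

\begin{defi}[cf.\ {\cite[Definition 3.1]{JKK}}]
The category $\Oi$ consists of the integrable modules $V\in\CO$ such that,
for every imaginary $i$,
\begin{enumerate}
\item $\mu(h_i)\ge0$ for every weight $\mu$ of $V$,
\item $f_iV_\mu=0$ and $e_iV_{\mu-\al_i}=0$ whenever $\mu(h_i)=0$.
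\end{enumerate}
\end{defi}

It follows from the definition that $\Oi$ is closed under subquotients,
tensor products and duals.

\begin{lem}\label{lem:string}
Let $V\in\Oi$ and $i\in I$. Then $V=\bigoplus_{n\ge0}f_i^n\Ker e_i$. For
$n\ge1$, the map $f_i^n$ is injective on $\Ker e_i\cap V_\mu$ if $i$ is
real and $n\le\mu(h_i)$, or if $i$ is imaginary and $\mu(h_i)>0$.
Otherwise it is zero there.
\end{lem}
\begin{proof}
The real case is the theory of $U_q(\mathfrak{sl}_2)$. Let $i$ be
imaginary, $c=-a_{ii}/2$, $u\in\Ker e_i\cap V_\mu$ and $a=\mu(h_i)$. By
\eqref{eq:Ef},
\begin{equation}\label{eq:gamma}
\begin{gathered}
E_if_i^nu=\gamma_nf_i^{n-1}u,\\
\gamma_n=(1+q_i^{2c}+\dots+q_i^{2c(n-1)})
\frac{1-q_i^{2a+2c(n-1)}}{1-q_i^2}.
\end{gathered}
\end{equation}
If $a>0$, then $\gamma_n\ne0$, which gives the injectivity. Suppose that
the decomposition holds in weight $\nu$. If $\nu(h_i)>0$, then $E_if_i$ is
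invertible on $V_\nu$ by \eqref{eq:gamma}, and so $V_{\nu-\al_i}$ is the
direct sum of $f_iV_\nu$ and the kernel of $e_i$. If $\nu(h_i)\le0$, then
$f_iV_\nu=0$ and $e_iV_{\nu-\al_i}=0$.
\end{proof}

The algebra $U$ acts on $\End(V)$ by
$u\cdot\varphi=\sum u_{(1)}\varphi S(u_{(2)})$, where $S$ is the antipode.
The evaluation map $\End(V)\ot V\to V$ is $U$-linear.

\begin{lem}\label{lem:serre}
Let $V\in\CO$ be integrable, let $k$ be real, and let $j\ne k$ satisfy
$f_jV\ne0$. Then $a_{kj}\in\Z_{\le0}$, and in $\End(V)$ we have
$e_k\cdot f_j=0$ and $f_k^{1-a_{kj}}\cdot f_j=0$.
\end{lem}
\begin{proof}
We have $e_k\cdot f_j=(e_kf_j-f_je_k)K_k=0$. Since $V$ is a direct sum of
finite-dimensional $U_k$-modules, $\End(V)$ embeds in a product of
finite-dimensional $U_k$-modules. Each non-zero component of $f_j$ is a
highest weight vector of weight $-\al_j$ in one of them.
\end{proof}

The last identity is the quantum Serre relation. Applying the lemma to
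$V^*$ gives the Serre relations for the $e_i$. We shall use two conditions
on $A$:
\begin{enumerate}
\item[(A1)] $a_{kj}\in\Z_{\le0}$ for all real $k$ and all $j\ne k$;
\item[(A2)] $(w\al_j)(h_i)\le0$ for all imaginary $i,j$ and all $w\in W$.
\end{enumerate}

\begin{prop}\label{prop:reduction}
Let $V\in\Oi$, and let $J$ be the set of $i$ with $f_iV\ne0$. Then $J$ is a
union of components, and $e_iV=0$ for $i\notin J$. The restriction of $A$
to $J$ satisfies {\rm(A1)} and {\rm(A2)}. In each component of $J$, the
numbers $s_i$ with $i$ imaginary all have the same sign.
\end{prop}
\begin{proof}
By Lemma \ref{lem:string}, $i\notin J$ if and only if $h_i$ vanishes on all
weights of $V$. In that case $e_iV=0$, and $a_{ij}=0$ for $j\in J$.
Condition (A1) is Lemma \ref{lem:serre}. If $j\in J$ is imaginary, there is
a $\mu$ such that $\mu-n\al_j$ is a weight for all $n\ge0$. The set of
weights is $W$-stable, so $(w\mu-nw\al_j)(h_i)\ge0$ for all $n$ and all
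imaginary $i$. This gives (A2).

For the last assertion, it is enough to treat imaginary $i,j\in J$ joined
by a path whose interior vertices are real. The span of $W\al_j$ contains
$\al_k$ for each interior vertex $k$, by induction along the path. Hence
$(\al_i|w\al_j)\ne0$ for some $w$. The form is $W$-invariant, so
\[
s_i\,(w\al_j)(h_i)=(\al_i|w\al_j)=s_j\,(w^{-1}\al_i)(h_j).
\]
By (A2), $s_i$ and $s_j$ have the same sign.
\end{proof}

Assume (A1) for the rest of this section. The real indices then form a
generalized Cartan matrix. Let $U_0$ be its quantum Kac-Moody algebra, with
all $q^h$ included. By Lemma \ref{lem:serre}, $U_0$ acts on every
integrable $V\in\CO$. Such a module is a direct sum of simple $U_0$-modules
$V_0(\nu)$ with $\nu(h_k)\in\Z_{\ge0}$ for $k$ real. The module $V_0(\nu)$
is defined by the relations $f_k^{\nu(h_k)+1}v_\nu=0$ on its highest weight
vector, and its weights lie in the convex hull of $W\nu$
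(see \cite{Lus93} and \cite[\S11.3]{Kac}).

Results on $U_0$ are usually stated over $\Q(q)$. They apply here for the
following reason. A given weight space of $V_0(\nu)$ involves finitely many
indices. On a finite connected set of real indices the $s_k$ have the same
sign and are integer multiples of one real number $t$, so $q^t$ can serve
as the parameter. Different components contribute tensor factors.

For imaginary $i$, put $V_i=V_0(-\al_i)$ and denote its highest weight
vector by $v_i$. Let
\[
T=\bigoplus_{r\ge0}\Bigl(\bigoplus_{i\ \mathrm{imaginary}}V_i\Bigr)^{\ot r}.
\]
This is an integrable $U_0$-module with finite-dimensional weight spaces,
and its weights lie in $-Q_+$. We write $\ell_i$ for the operator
$x\mapsto v_i\ot x$. Under (A2), the convex hull property gives
\begin{equation}\label{eq:Tpos}
\mu(h_i)\ge0\quad\text{for all weights $\mu$ of $T$ and all imaginary $i$.}
\end{equation}

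\begin{lem}\label{lem:psi}
For every integrable $V\in\CO$ there is a $U_0$-linear map
$\psi\colon T\ot V\to V$ with $\psi(1\ot x)=x$ and $\psi\ell_i=f_i\psi$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:serre}, there is a $U_0$-linear map $V_i\to\End(V)$
sending $v_i$ to $f_i$. Evaluation gives $U_0$-linear maps
$V_i\ot V\to V$, and $\psi$ is obtained by iterating them.
\end{proof}

\begin{prop}\label{prop:examples}
Assume {\rm(A1)} and {\rm(A2)}. Suppose that $\la(h_k)\in\Z_{\ge0}$ for $k$
real, and that $(w\la)(h_i)>0$ for $i$ imaginary and $w\in W$. Then every
integrable highest weight module of highest weight $\la$ lies in $\Oi$. In
particular, $V(\la)\in\Oi$.
\end{prop}
\begin{proof}
Such a module equals $\psi(T\ot U_0v_\la)$. By \eqref{eq:Tpos} and the
convex hull property, all its weights satisfy $\mu(h_i)>0$ for $i$
imaginary. The module $V(\la)$ is integrable by the usual argument: the
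Serre elements commute with all $e_j$, so they vanish on $V(\la)$, and
$f_k^{\la(h_k)+1}v_\la=0$.
\end{proof}

\begin{ex}\label{ex:herm}
Let $\mathfrak g$ be a finite-dimensional simple Lie algebra with highest
root $\theta$, and let $\al_i$ have coefficient $1$ in $\theta$. Thus the
Levi subalgebra omitting $i$ gives a Hermitian symmetric pair. Multiply the
$i$-th row of the Cartan matrix by $-1$. Then $i$ is imaginary, and its row
has non-negative entries off the diagonal. Condition (A2) holds because
$\al_i+w\al_i$ is never a root. Since $\theta\in W\al_i$, Proposition
\ref{prop:examples} applies to every real weight $\la$ which is dominant
integral for the Levi subalgebra and satisfies
$\langle\la,\theta^\vee\rangle<0$. So $\Oi$ contains the parabolic Verma
module of such a weight, and all its subquotients.

For $\mathfrak{sl}_3$ we have
$A=\left(\begin{smallmatrix}2&-1\\1&-2\end{smallmatrix}\right)$ and
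$(s_1,s_2)=(1,-1)$. Let $n=\la(h_1)\ge1$ and $t=\la(h_2)$. The condition on
$\la$ is $t>n$. For the form in which $e_j$ is adjoint to $f_j$, the Gram
determinant of $f_2f_1v_\la$ and $f_1f_2v_\la$ is
\[
[n][t]\bigl([n+1][t-1]-[n][t]\bigr)=[n][t][t-n-1].
\]
For $n<t<n+1$ the form on $V(\la)$ is therefore indefinite at every real
$q>0$. For $t=n+1$ the parabolic Verma module is reducible and
indecomposable.
\end{ex}

\section{{\bf Crystal Bases}}

Let $V\in\Oi$ and $i\in I$. By Lemma \ref{lem:string}, a weight vector can
be written uniquely as $u=\sum_nf_i^{(n)}u_n$, where $u_n\in\Ker e_i$ and
$u_n=0$ whenever $f_i^{(n)}u_n=0$.

\begin{defi}
If $s_i>0$, the {\it Kashiwara operators} are
\[
\te_iu=\sum_{n\ge1}f_i^{(n-1)}u_n,\qquad
\tf_iu=\sum_{n\ge0}f_i^{(n+1)}u_n.
\]
If $s_i<0$, we multiply the resulting map $\tf_i\colon V_\mu\to
V_{\mu-\al_i}$ by $q_i^{a_{ii}/2-\mu(h_i)}$, and the map
$\te_i\colon V_{\mu-\al_i}\to V_\mu$ by the inverse of this scalar.
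\end{defi}

For real $i$, the same definition applies to integrable $U_0$-modules. The
operator $p_i=\tf_i\te_i$ is the projection onto $\Img f_i$ along
$\Ker e_i$. We call a lattice {\it $i$-stable} if $\te_i$ and $\tf_i$
preserve it, and {\it real-stable} if it is $k$-stable for all real $k$.

\begin{defi}
A {\it crystal lattice} is a lattice which is $i$-stable for all $i$. A
{\it crystal basis} is a pair $(L,B)$, where $L$ is a crystal lattice and
$B$ is a homogeneous $\Q$-basis of $\uL$, such that
\begin{enumerate}
\item $\te_iB\subset B\cup\{0\}$ and $\tf_iB\subset B\cup\{0\}$,
\item for $b,b'\in B$, we have $\tf_ib=b'$ if and only if $b=\te_ib'$.
\end{enumerate}
The {\it crystal} is the set $B$ with its weights and the operators
$\te_i,\tf_i$. We put $\varepsilon_i(b)=\sup\{n:\te_i^nb\ne0\}$ and
$\varphi_i(b)=\sup\{n:\tf_i^nb\ne0\}$.
\end{defi}

\begin{lem}\label{lem:rankone}
Let $L$ be a lattice in $V\in\Oi$, and let $L^\vee\subset V^*$ be the dual
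lattice.
\begin{enumerate}
\item $L$ is $i$-stable if and only if
$L=\bigoplus_n\tf_i^n(L\cap\Ker e_i)$.
\item Let $i$ be imaginary with $s_i>0$. Then $L$ is $i$-stable if and only
if $f_i$ and $E_i$ preserve it. In that case $L^\vee$ is $i$-stable, and
$E_i$ acts on $\tf_i^n\Ker\te_i\subset\uL_\mu$ as a non-zero multiple of
$\te_i$.
\item Let $i$ be real and $L$ be $i$-stable. Then $L^\vee$ is $i$-stable,
and $\te_i,\tf_i$ act on $L^\vee/\m L^\vee$ as the transposes of
$\tf_i,\te_i$.
\end{enumerate}
\end{lem}
\begin{proof}
If $L$ is $i$-stable and $u=\sum_{n=0}^N\tf_i^nu_n\in L$ is the string
decomposition, then $\te_iu\in L$. By induction on $N$ we get $u_n\in L$
for $n\ge1$, and then $u_0\in L$. This proves (1), the converse being
clear. In (2) we have $\tf_i=f_i$, and the $\gamma_n$ in \eqref{eq:gamma}
are units of $\Az$ when $a>0$. So the same argument works with $E_i$ in
place of $\te_i$, as in \cite[Lemma 4.5]{JKK}.

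For (3), let $u\in V_\mu$ and $\xi\in V^*_\mu$ be killed by $e_i$, and put
$a=\mu(h_i)$. For $n\le a$,
\[
\langle f_i^{(n)}\xi,f_i^{(n)}u\rangle
=q_i^{n(a-n)}\qbin{a}{n}_i\langle\xi,u\rangle .
\]
If $s_i<0$, then $\tf_i^nu=q_i^{-n(a-n)}f_i^{(n)}u$, and likewise for
$\xi$. For either sign of $s_i$ we obtain
$\langle\tf_i^n\xi,\tf_i^nu\rangle\in(1+\m)\langle\xi,u\rangle$. The
summands of the string decompositions with different $n$ are orthogonal, so
(3) follows from (1).
\end{proof}

\begin{lem}\label{lem:sign}
Let $J$ be a union of components. Replacing $s_i$ by $-s_i$ for all
$i\in J$ changes neither the algebra $U$ nor the category $\Oi$. There is a
function $\kappa\colon\h^*\to\R$ such that the new Kashiwara operators are
$q^{-\kappa}\te_iq^{\kappa}$ and $q^{-\kappa}\tf_iq^{\kappa}$, where
$q^\kappa$ acts on $V_\mu$ by $q^{\kappa(\mu)}$. In particular, the two
choices of signs give the same crystals.
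\end{lem}
\begin{proof}
The defining relations and the divided powers are unchanged. On each coset
of $\sum_i\Z\al_i$, choose $\kappa$ with
\[
\kappa(\mu-\al_i)-\kappa(\mu)=
\begin{cases}s_i\bigl(a_{ii}/2-\mu(h_i)\bigr)&(i\in J),\\0&(i\notin J).
\end{cases}
\]
These equations are compatible, because $s_ia_{ij}$ is symmetric and
$a_{ij}=0$ for $i\in J$, $j\notin J$. The assertion now follows from the
definition of the Kashiwara operators.
\end{proof}

Assume (A1). By \cite[Theorem 2]{Kas91} and Lemma \ref{lem:sign}, applied
to the real indices, $V_0(\nu)$ has a crystal basis
$(L_0(\nu),B_0(\nu))$ generated from $v_\nu$ by the operators $\tf_k$.

\begin{lem}\label{lem:real}
Let $M=\bigoplus_\nu M^\nu\ot V_0(\nu)$ be an integrable $U_0$-module
satisfying the finiteness conditions of $\CO$. The real-stable lattices in
$M$ are the lattices $\bigoplus_\nu L^\nu\ot L_0(\nu)$, with $L^\nu$ a
lattice in $M^\nu$.
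\end{lem}
\begin{proof}
These lattices are real-stable. For the converse, fix $\mu,\mu'$ and put
\[
H=\bigoplus_{M^\nu\ne0}\Hom_{\Az}\bigl(L_0(\nu)_\mu,L_0(\nu)_{\mu'}\bigr).
\]
This is a finite sum. Words in the real Kashiwara operators of weight
$\mu'-\mu$ define elements of $H$. Modulo $\m$, they span every matrix unit
$b\mapsto b'$ with $b,b'\in B_0(\nu)$. Indeed, raise $b$ to $v_\nu$, apply
$\prod_k(1-p_k)$, which kills all other basis elements of weight $\nu$, and
lower to $b'$. By Nakayama's lemma the words span $H$. A real-stable
lattice is therefore preserved by all matrix units of the $L_0(\nu)$, and
so it has the stated form.
\end{proof}

\section{{\bf Tensor Product Rule}}

\begin{thm}\label{thm:tensor}
Let $(L_1,B_1)$ and $(L_2,B_2)$ be crystal bases of modules in $\Oi$. Then
$(L_1\ot L_2,B_1\ot B_2)$ is a crystal basis. If $s_i>0$, then
\begin{align*}
\te_i(b_1\ot b_2)&=\begin{cases}
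\te_ib_1\ot b_2&\text{if }\varphi_i(b_1)\ge\varepsilon_i(b_2),\\
b_1\ot\te_ib_2&\text{otherwise,}\end{cases}\\
\tf_i(b_1\ot b_2)&=\begin{cases}
\tf_ib_1\ot b_2&\text{if }\varphi_i(b_1)>\varepsilon_i(b_2),\\
b_1\ot\tf_ib_2&\text{otherwise.}\end{cases}
\end{align*}
If $s_i<0$, the same rule holds with the roles of the two factors
exchanged.
\end{thm}
\begin{proof}
Fix $i$. By Lemma \ref{lem:rankone}(1), we may assume that both factors are
simple $U_i$-modules, with the lattices generated by their highest weight
vectors.

Let $s_i>0$. The real case is \cite[Theorem 1]{Kas91}. In the imaginary
case we follow \cite[Theorem 5.2]{JKK}. If a factor is one-dimensional,
there is nothing to prove. Otherwise $K_i$ acts on the first factor with
eigenvalues in $\m$. Hence $\Delta(f_i)\equiv f_i\ot1$ and
$\Delta(E_i)\equiv E_i\ot1$ modulo $\m$, and Lemma \ref{lem:rankone}(2)
gives the rule.

Let $s_i<0$, and take $\kappa$ from Lemma \ref{lem:sign} for the algebra
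$U_i$. Let $D$ act on the product of the weight spaces $\mu$ and $\nu$ by
$q^{\kappa(\mu+\nu)-\kappa(\mu)-\kappa(\nu)}$. Then
\[
D\Delta(f_i)D^{-1}=f_i\ot K_i^{-1}+1\ot f_i,\qquad
D\Delta(e_i)D^{-1}=e_i\ot1+K_i\ot e_i.
\]
This is the opposite of the coproduct attached to $-s_i$. The assertion
follows from the first case and Lemma \ref{lem:sign}.
\end{proof}

The proof concerns one index at a time. So it also shows that a tensor
product of $i$-stable lattices is $i$-stable and obeys the rule for $i$. In
particular, under (A1) the tensor products of the lattices $L_0(-\al_i)$
form a real-stable lattice $L_T$ in $T$.

\begin{lem}\label{lem:generate}
Assume {\rm(A1)}. Let $J$ be a set of real indices with $s_j>0$, and let
$L$ be $j$-stable for all $j\in J$. Let $L_J(\nu)\subset V_0(\nu)$ be
generated from $v_\nu$ by the $\tf_j$ with $j\in J$. Then $L_J(\nu)\ot L$
is generated from $v_\nu\ot L$ by these operators.
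\end{lem}
\begin{proof}
By Lemma \ref{lem:real} for the set $J$, both lattices carry crystal bases
for the indices in $J$. If $b_1\ne v_\nu$, then $\te_jb_1\ne0$ for some
$j\in J$. The rule gives $\te_j(b_1\ot b_2)\ne0$, so $b_1\ot b_2$ is in the
image of $\tf_j$. We conclude by induction on the weight and Nakayama's
lemma.
\end{proof}

The next theorem shows that the conditions defining $\Oi$ are forced by
compatibility with tensor products. Its hypothesis does not depend on how
the Kashiwara operators are normalized.

\begin{thm}\label{thm:converse}
Let $L$ be a lattice in $V\in\CO$. Suppose that, for all $i\in I$ and
$n\ge1$, the $U_i$-module $V^{\ot n}$ is semisimple and the projection
$p_i$ onto $\Img f_i$ along $\Ker e_i$ preserves $L^{\ot n}$. Then
$V\in\Oi$ after rescaling the rows of $A$.
\end{thm}
\begin{proof}
Fix $i$. Suppose that weight vectors $x\in V^{\ot m}$ and $y\in V^{\ot n}$
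are killed by $e_i$, and that $K_ix=q^ax$ and $K_iy=q^by$ with $a<0<b$.
Then $f_ix\ne0$. Normalize so that $f_ix$ and $y$ lie in $L^{\ot m}$ and
$L^{\ot n}$ and are non-zero modulo $\m$. If $a+b=0$, the non-zero vector
$f_i(x\ot y)$ is killed by $e_i$, which contradicts semisimplicity.
Otherwise, applying $e_i$ shows that
\[
p_i(f_ix\ot y)=c\,(f_ix\ot y+q^ax\ot f_iy),\qquad
c=\frac{q^{-b}(q^a-q^{-a})}{q^{a+b}-q^{-a-b}} .
\]
We have $\val c=|a+b|-|a|-|b|<0$, and the two terms have different
bidegrees. So $p_i$ does not preserve $L^{\ot(m+n)}$, a contradiction.

After rescaling the $i$-th row we may therefore assume that $\mu(h_i)\ge0$
for every weight $\mu$ of $\Ker e_i$ in every $V^{\ot n}$, and that
$a_{ii}=2$ or $a_{ii}\le0$. If $a_{ii}\le0$, semisimplicity gives the two
conditions in the definition of $\Oi$. Let $a_{ii}=2$, and suppose that $V$
has an infinite-dimensional simple $U_i$-submodule $M$ of highest weight
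$\mu$. The weight $2\mu-n\al_i$ has multiplicity $n+1$ in $M\ot M$, so it
is a weight of $\Ker e_i$ for every $n$. Its value on $h_i$ is negative for
large $n$, which is impossible. Hence $f_i$ is locally nilpotent on $V$.
\end{proof}

\section{{\bf Existence and Uniqueness of Crystal Bases}}

This section is devoted to the proof of the main theorem.

\begin{thm}\label{thm:main}
Let $A$ be any symmetrizable real matrix.
\begin{enumerate}
\item Every module in $\Oi$ has a crystal basis.
\item Crystal bases of modules in $\Oi$ with the same character have
isomorphic crystals.
\end{enumerate}
\end{thm}

Let $V\in\Oi$. The set $J$ of Proposition \ref{prop:reduction} depends only
on the character of $V$. We delete the indices outside $J$ and treat the
cosets of the smaller root lattice separately. By that proposition and
Lemma \ref{lem:sign}, we may assume throughout this section that
\begin{equation}\label{eq:standing}
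\text{(A1) and (A2) hold, and $s_i>0$ for every imaginary $i$.}
\end{equation}
Thus $\tf_i=f_i$ for imaginary $i$. The numbers $s_j$ for real $j$ may
still have either sign.

Let $i$ be imaginary and $j$ real, with $a_{ij}\ne0$. Put
\[
d=\begin{cases}-a_{ji}&\text{if }s_j>0,\\0&\text{if }s_j<0,\end{cases}
\qquad\qquad \pi=\tf_j^{\,d+1}\te_j^{\,d+1}.
\]
So $\pi$ is the projection onto $\bigoplus_{n>d}\tf_j^n\Ker e_j$. For a
crystal lattice $L$, we consider the following relations on $\uL$:
\begin{align}
\te_jf_i&=f_i\te_j\pi,& p_jf_i&=f_i\pi,\tag{R}\\
E_i\tf_j&=\pi\tf_jE_i,& E_ip_j&=\pi E_i.\tag{R$^*$}
\end{align}
By Lemma \ref{lem:rankone}, $L$ satisfies (R$^*$) if and only if $L^\vee$
satisfies (R). Since $\varepsilon_j(v_i)=0$ and $\varphi_j(v_i)=-a_{ji}$,
the tensor product rule shows that
\begin{equation}\label{eq:ell}
\text{(R) holds with $\ell_i$ in place of $f_i$, on any $j$-stable lattice.}
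\end{equation}

\begin{lem}\label{lem:head}
If $s_j>0$, every crystal lattice $L$ satisfies {\rm(R)} and
{\rm(R$^*$)} for the pair $(i,j)$.
\end{lem}
\begin{proof}
The map $\psi$ commutes with $\te_j$ and $\tf_j$, and
$\psi(v_i\ot L)=f_iL\subset L$. By Lemma \ref{lem:generate}, it sends
$L_{\{j\}}(-\al_i)\ot L$ into $L$. Hence (R) follows from \eqref{eq:ell}.
Applying this to $L^\vee$ gives (R$^*$).
\end{proof}

We now construct a crystal lattice.

\begin{prop}\label{prop:model}
Let $X\subset V$ be a $U_0$-submodule which generates $V$ and is preserved
by all $E_i$. Let $L_X\subset X$ be a real-stable lattice preserved by
$E_i$ for all imaginary $i$. Then $V$ has a crystal lattice $L$ which
satisfies {\rm(R)} for all pairs $(i,j)$, and such that
\[
L_X\subset L\subset\psi(L_T\ot L_X).
\]
\end{prop}
\begin{proof}
{\it The module $Z$.}
For imaginary $j$, define $E_j$ on $\bigoplus_iV_i$ as the map to
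$\F\subset T$ which sends $v_j$ to $(1-q_j^2)^{-1}$ and kills all other
weight spaces. Extend it to $T$ by $E_j(1)=0$ and
\[
E_j(xy)=E_j(x)y+K_j(x)E_j(y).
\]
On the $U_0$-module $Z=T\ot X\ot T$, put
\[
E_j=E_j\ot1\ot1+K_j\ot E_j\ot1-K_j\ot K_j\ot E_j .
\]
Regard $Z$ as a $T$-bimodule, and for imaginary $i$ put
\[
f_iz=v_iz+(K_iz)v_i\qquad(z\in Z).
\]

We check that this makes $Z$ a $\widetilde U$-module. The weights of the
operators are correct, so only \eqref{eq:Ef} has to be verified. For two
real indices it holds because $Z$ is a $U_0$-module. For $j$ imaginary and
$k$ real, the element $\sigma=E_jf_k-q^{-(\al_j|\al_k)}f_kE_j$ vanishes on
$X$ and on $\F\oplus\bigoplus_iV_i$. The coproduct formulas give
$\Delta(\sigma)=\sigma\ot1+K_jK_k\ot\sigma$, so $\sigma$ vanishes on $T$
and on $Z$. Finally, for $i$ imaginary and any $j$, we have
\begin{align*}
E_j(v_iz)&=q^{-(\al_i|\al_j)}v_iE_jz+\frac{\delta_{ij}}{1-q_i^2}\,z,\\
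E_j\bigl((K_iz)v_i\bigr)&=q^{-(\al_i|\al_j)}(K_iE_jz)v_i
-\frac{\delta_{ij}}{1-q_i^2}\,K_i^2z.
\end{align*}
The sum of these identities is \eqref{eq:Ef}.

\smallskip
{\it The map to $V$.}
Let $N\subset Z$ be the $\widetilde U$-submodule generated by
$X=1\ot X\ot1$. Since $X$ is preserved by all $E_j$, the space $N$ is
spanned by monomials in the $f$'s applied to $X$. Let
$\rho\colon Z\to T\ot X$ be induced by the augmentation of the last factor,
and put $\phi=\psi\rho$. Then $\phi$ is $U_0$-linear, commutes with every
$f_i$, and is the identity on $X$. By \eqref{eq:Ef} and induction on the
length of a monomial, its restriction to $N$ commutes with every $E_j$.
Thus $\phi\colon N\to V$ is a surjective map of $\widetilde U$-modules.

\smallskip
{\it The lattice.}
The lattice $L_Z=L_T\ot L_X\ot L_T$ is real-stable. For imaginary $i$, the
eigenvalues of $K_i$ on $T$ and on $X$ lie in $\Az$, by \eqref{eq:Tpos} and
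the definition of $\Oi$. The formulas above therefore show that $E_i$ and
$f_i$ preserve $L_Z$. Put
\[
L=\phi(N\cap L_Z).
\]
This is a real-stable lattice preserved by $E_i$ and $f_i$ for all
imaginary $i$. By Lemma \ref{lem:rankone}(2), it is a crystal lattice. The
stated inclusions are clear.

It remains to prove (R) on $\uL_\mu$. By Lemma \ref{lem:head} we may assume
$s_j<0$, so that $a_{ij}>0$. Suppose that $\mu(h_i)>0$. Then
$(\mu+\al_j)(h_i)>0$ as well, and $f_i\equiv\ell_i$ modulo $\m$ on the
weight spaces $\mu$ and $\mu+\al_j$ of $L_Z$. By \eqref{eq:ell}, (R) holds
modulo $\m L_Z$ in weight $\mu$. Since $N\cap\m L_Z=\m(N\cap L_Z)$, it
holds on $\uL_\mu$. Suppose next that $\mu(h_i)=0$. Then $f_iV_\mu=0$ and
\[
f_i\te_jV_\mu=f_ie_jV_\mu=e_jf_iV_\mu=0.
\]
So all terms of (R) vanish on $V_\mu$.
\end{proof}

\begin{prop}\label{prop:midpoint}
The module $V$ has a crystal lattice which satisfies both {\rm(R)} and
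{\rm(R$^*$)} for all pairs $(i,j)$.
\end{prop}
\begin{proof}
Choose a real-stable lattice $L'$ in $V^*$. Then $\psi(L_T\ot L')$ is a
real-stable lattice in $V^*$ which is preserved by the imaginary $f_i$. Its
dual is a real-stable lattice in $V$ preserved by the imaginary $E_i$.
Hence Proposition \ref{prop:model} applies with $X=V$, and gives a crystal
lattice $L^{(1)}$ satisfying (R). Applying this to $V^*$ and dualizing, we
get a crystal lattice $L^{(2)}\subset V$ satisfying (R$^*$).

By the theory of elementary divisors over the valuation ring $\Az$, there
are a homogeneous basis $(x_t)$ of $L^{(1)}$ and real numbers $n_t$ such
that $(q^{n_t}x_t)$ is a basis of $L^{(2)}$. Put
\[
L=\bigoplus_t\Az\,q^{n_t/2}x_t .
\]
For any operator on $V$, the valuation of a non-zero matrix entry in the
basis of $L$ is the mean of the valuations of the corresponding entries in
the bases of $L^{(1)}$ and $L^{(2)}$. So $L$ is a crystal lattice. Consider
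the difference of the two sides of one of the relations in (R) or (R$^*$).
It preserves both $L^{(1)}$ and $L^{(2)}$, and its entries have positive
valuation for one of them. Hence its entries have positive valuation for
$L$.
\end{proof}

The following proposition completes the proof of Theorem
\ref{thm:main}(1).

\begin{prop}\label{prop:basis}
Let $L$ be a crystal lattice satisfying {\rm(R)} and {\rm(R$^*$)} for all
pairs. Then the projections $p_i$ commute on $\uL$, and there is a crystal
basis $(L,B)$.
\end{prop}
\begin{proof}
Let $i\ne j$. If $a_{ij}=0$, the Kashiwara operators for $i$ commute with
those for $j$. If both indices are real, $p_i$ and $p_j$ commute on $\uL$
by Lemma \ref{lem:real}. If both are imaginary and $a_{ij}\ne0$, then
$(\al_i|\al_j)<0$ by \eqref{eq:standing}. In this case \eqref{eq:Ef} gives
$E_jf_i=0$ on $\uL$, and so $p_jp_i=0=p_ip_j$. Let $i$ be imaginary and $j$
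real, with $a_{ij}\ne0$. Then $p_j$ preserves $\Img f_i=\Img p_i$ by (R),
and $\Ker E_i=\Ker p_i$ by (R$^*$). This proves the commutativity. Only
finitely many $p_i$ are non-zero on $\uL_\mu$, so
\begin{equation}\label{eq:split}
\uL_\mu=\Bigl(\sum_i\tf_i\uL_{\mu+\al_i}\Bigr)\oplus
\Bigl(\uL_\mu\cap\bigcap_i\Ker\te_i\Bigr).
\end{equation}

We construct bases $B_\mu$ of $\uL_\mu$ by descending induction, so that
$B_\mu$ contains
\[
S_\mu=\bigcup_i\tf_iB_{\mu+\al_i}\setminus\{0\}
\]
and every $x\in B_\mu$ has the following property:
\begin{equation}\label{eq:P}
\text{for each $j$, either $\te_jx=0$ or $x=\tf_jb'$ with
$b'\in B_{\mu+\al_j}$.}
\end{equation}
In the second case $\te_jx=b'$. Indeed, $b'=\tf_j^nb_0$ with $\te_jb_0=0$,
by \eqref{eq:P} in higher weights. Hence these properties make $(L,B)$ a
crystal basis.

Suppose that $B_\nu$ has been constructed for all $\nu>\mu$. We show that
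\eqref{eq:P} holds for $x=\tf_ib\in S_\mu$, where $b\in B_{\mu+\al_i}$. We
may assume $j\ne i$.

\smallskip
{\it Case 1: $a_{ij}=0$.}
We have $\te_jx=\tf_i\te_jb$. If this is non-zero, it is an element $b'$ of
$B$, and $\tf_jb'=\tf_i\tf_j\te_jb=x$.

\smallskip
{\it Case 2: $i$ and $j$ are imaginary, and $a_{ij}\ne0$.}
We saw above that $\te_jx=0$.

\smallskip
{\it Case 3: $i$ and $j$ are real.}
Raise $b$ by real operators to an element $b_0\in B_\nu$ killed by all real
$\te_k$. In the notation of Lemma \ref{lem:real}, $b_0=\xi\ot v_\nu$ with
$\xi\in L^\nu/\m L^\nu$. Hence $x\in\xi\ot B_0(\nu)$. If $\te_jx\ne0$, then
$b'=\te_jx$ lies in $\xi\ot B_0(\nu)$ and $\tf_jb'=x$. The element $b'$ is
obtained from $b_0$ by real operators $\tf_k$ within weights above $\mu$,
so it lies in $B$.

\smallskip
{\it Case 4: $i$ is imaginary, $j$ is real, and $a_{ij}\ne0$.}
By \eqref{eq:P} in higher weights, $\pi b$ is $0$ or $b$. If $\pi b=0$,
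then (R) gives $\te_jx=0$. If $\pi b=b$, then (R) gives $p_jx=x$ and
$\te_jx=f_i\te_jb$. Thus $x=\tf_jb'$ with $b'=f_i\te_jb\in B$.

\smallskip
{\it Case 5: $i$ is real, $j$ is imaginary, and $a_{ij}\ne0$.}
We use (R) and (R$^*$) for the pair $(j,i)$, with its projection $\pi$.
Suppose that $\te_jx\ne0$. By (R$^*$),
\[
0\ne E_jx=\pi\tf_iE_jb .
\]
Hence $b=f_jb_1$ with $b_1\in B$, and $E_jb$ is a non-zero multiple of
$b_1$. So $b'=\tf_ib_1$ lies in $B$, and $\pi b'\ne0$, which means that
$\pi b'=b'$. By (R),
\[
f_jb'=p_if_jb'=\tf_if_j\te_ib'=\tf_if_jb_1=x .
\]

\smallskip
This proves \eqref{eq:P} on $S_\mu$. For each $j$, the operator $\te_j$
therefore maps the elements of $S_\mu$ which it does not kill injectively
into $B_{\mu+\al_j}$. Every element of $S_\mu$ survives some $\te_j$, so
$S_\mu$ is linearly independent. It is a basis of the first summand in
\eqref{eq:split}. We obtain $B_\mu$ by adding any basis of the second
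summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $(L,B)$ be any crystal basis, and let $b\in B_{\mu+\al_i}$. Whether
$x=\tf_ib$ is zero depends only on $\mu$ and $\varepsilon_i(b)$. Suppose
$x\ne0$. We claim that $\te_jx$ is determined by the part of the crystal in
weights above $\mu$. Cases 1--3 above give such rules, and they use neither
(R) nor (R$^*$).

In Case 4 the rule is $\te_jx=\tf_i\te_j\pi b$. For $s_j>0$ this is Lemma
\ref{lem:head}. Let $s_j<0$. Write $b=\tf_j^nb_0$ with $\te_jb_0=0$, and
lift $b_0$ to $u\in L\cap\Ker e_j$. On a weight space of $\Ker e_j^{n+1}$,
the operator $e_j^{(n)}$ equals $\te_j^n$ times a scalar
\[
q_j^{-n(a-n)}\qbin{a}{n}_j\in1+\m ,
\]
where $a$ is the highest weight of the string, evaluated at $h_j$. Since
$f_i$ commutes with $e_j$, we may apply this to both $\tf_j^nu$ and
$f_i\tf_j^nu$. We get $\te_j^nx=\tf_ib_0$ and $\te_j^{n+1}x=0$. As
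$a_{ij}>0$ and $\tf_ib\ne0$, the operator $\tf_i$ kills none of the
elements $\te_j^rb$ with $0\le r\le n$. Hence $x=\tf_j^n\tf_ib_0$. If
$n\ge1$, the same argument for $\te_jb$ gives
$\tf_i\te_jb=\tf_j^{n-1}\tf_ib_0=\te_jx$. If $n=0$, both sides vanish. This
proves the rule.

In Case 5, we have $\te_jx=b'$ if and only if $\tf_jb'\ne0$ and
$\te_i\tf_jb'=b$. This is decided by Case 4, and the claim follows.

Now take two crystal bases with the same character, and suppose that an
isomorphism has been constructed in weights above $\mu$. We have
$\tf_ib=\tf_jb'\ne0$ exactly when $\te_j\tf_ib=b'$. By the claim, the
isomorphism extends to the sets $S_\mu$. The remaining elements of weight
$\mu$ are killed by all $\te_i$, and there are $\dim V_\mu-\#S_\mu$ of them
on each side. We match them arbitrarily and continue by induction.
\end{proof}

\section{{\bf Global Bases}}

In this section $A$ is a {\it real Borcherds-Cartan matrix}: it satisfies
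(A1), and $a_{ij}\le0$ for all $i\ne j$. We take all $s_i>0$. Since
$W\al_j\subset Q_+$ for imaginary $j$, the assumption \eqref{eq:standing}
holds. Let $\la$ be {\it dominant}, which means that $\la(h_i)\ge0$ for all
$i$ and $\la(h_k)\in\Z$ for $k$ real.

Let $\mathbf U^-$ be the algebra generated by the $f_i$, subject to the
quantum Serre relations for real indices and to $f_if_j=f_jf_i$ for
$a_{ij}=0$. Its Kashiwara operators are defined by the decomposition
$\mathbf U^-=\bigoplus_nf_i^{(n)}\Ker e_i'$, where $e_i'(1)=0$ and
$e_i'f_j=q^{-(\al_i|\al_j)}f_je_i'+\delta_{ij}$ (see \cite[\S6]{JKK}).

Let $L(\la)\subset V(\la)$ be the $\Az$-span of the vectors
$\tf_{i_1}\cdots\tf_{i_r}v_\la$, and let $B(\la)$ be the set of their
non-zero residues. Let $V(\la)_\A$ be the $\A$-span of the vectors
$f_{i_1}^{(n_1)}\cdots f_{i_r}^{(n_r)}v_\la$. The {\it bar involution}
fixes these vectors and sends $q^t$ to $q^{-t}$. Define $L(\infty)$,
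$B(\infty)$ and $\mathbf U^-_\A$ in the same way, with $1$ in place of
$v_\la$.

\begin{thm}\label{thm:global}
Let $A$ be a symmetrizable real Borcherds-Cartan matrix and let $\la$ be
dominant.
\begin{enumerate}
\item $V(\la)\in\Oi$, and $(L(\la),B(\la))$ is a crystal basis of $V(\la)$.
\item Each $b\in B(\la)$ has a unique bar-invariant lift
$G(b)\in V(\la)_\A\cap L(\la)$. These lifts form an $\A$-basis of
$V(\la)_\A$ and an $\Az$-basis of $L(\la)$.
\item $(L(\infty),B(\infty))$ is a crystal basis of $\mathbf U^-$, and the
analogue of {\rm(2)} holds for it.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
Put
\begin{equation}\label{eq:pres}
V=\mathbf U^-\Big/\Bigl(\sum_{k\ \mathrm{real}}\mathbf U^-f_k^{\la(h_k)+1}
+\sum_{\la(h_i)=0}\mathbf U^-f_i\Bigr).
\end{equation}
The defining relations of $\mathbf U^-$ commute with all $e_j$ in
$\widetilde U$, and the displayed powers give singular vectors. Hence $V$
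is a highest weight $\widetilde U$-module of highest weight $\la$. For
$a_{ij}=0$, the element $e_ie_j-e_je_i$ commutes with all $f$'s and kills
$v_\la$, so $V$ is a $U$-module. It is integrable by the Serre relations.

Let $i$ be imaginary and let $\mu$ be a weight of $V$. Then
$\mu(h_i)\ge\la(h_i)\ge0$. If $\mu(h_i)=0$, then $\la(h_i)=0$, and
$a_{ij}=0$ for each $\al_j$ occurring in $\la-\mu$. So $f_i$ can be moved
to the right in any monomial of weight $\mu-\al_i$, and $V_{\mu-\al_i}=0$.
Thus $V\in\Oi$.

Apply Proposition \ref{prop:model} with $X=U_0v_\la=V_0(\la)$, on which the
imaginary $E_i$ vanish, and with $L_X=L_0(\la)$. The resulting crystal
lattice $L$ contains $v_\la$, so it contains the span $L(\la)$ of the
vectors $\tf_{i_1}\cdots\tf_{i_r}v_\la$ in $V$. By Lemma
\ref{lem:generate}, the lattice $L_T\ot L_0(\la)$ is generated from
$v_\la$ by the real $\tf_k$ and the $\ell_i$. Therefore
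\[
L(\la)\subset L\subset\psi(L_T\ot L_0(\la))\subset L(\la).
\]
So $L(\la)$ is a crystal lattice. It satisfies (R) and (R$^*$) by Lemma
\ref{lem:head}. For $\mu\ne\la$, the first summand in \eqref{eq:split} is
the whole space. Hence Proposition \ref{prop:basis} produces the basis
$B(\la)$, and the second summand is zero. A singular vector of weight
$\mu\ne\la$ would give a non-zero element of that summand after
normalization. Thus $V$ is simple, and $V=V(\la)$.
\end{proof}

For (2) we recall the canonical basis of a tensor product
\[
M=V_0(\nu_1)\ot\dots\ot V_0(\nu_r).
\]
Write $\ell_\nu x=v_\nu\ot x$. A {\it monomial} in $M$ is a vector obtained
from $1\in\F$ by applying $\ell_{\nu_r},\dots,\ell_{\nu_1}$ in this order,
with real operators $f_k^{(n)}$ inserted anywhere. Lusztig's bar involution
on $M$ commutes with the $f_k^{(n)}$ and the $\ell_\nu$, so it fixes the
monomials. Their $\A$-span $M_\A$ is the tensor product of the integral
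forms of the factors. This follows from the formula for
$\Delta(f_k^{(n)})$, by induction on the weight of the first factor. We use
the following theorem \cite[Theorem 2.9]{BW16}, in which we have inverted
$q$ and reversed the order of the factors.

\begin{quote}
Each element $b$ of $B_0(\nu_1)\ot\dots\ot B_0(\nu_r)$ has a bar-invariant
lift $G(b)$, and these lifts form both an $\A$-basis of $M_\A$ and an
$\Az$-basis of $L_0(\nu_1)\ot\dots\ot L_0(\nu_r)$.
\end{quote}

A bar-invariant element of $\A\cap\Az$ is an integer. Hence $G(b)$ is the
only bar-invariant lift of $b$ which lies in both $M_\A$ and the lattice.

\begin{lem}\label{lem:cartan}
Let $\iota\colon V_0(\nu+\nu')\to V_0(\nu)\ot V_0(\nu')$ be the
$U_0$-linear map with $\iota(v_{\nu+\nu'})=v_\nu\ot v_{\nu'}$. For tensor
products $M_1,M_2$ as above, the map $1\ot\iota\ot1$ on
$M_1\ot V_0(\nu+\nu')\ot M_2$ sends each $G(b)$ to some $G(b')$.
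\end{lem}
\begin{proof}
The map is $U_0$-linear and replaces $\ell_{\nu+\nu'}$ by
$\ell_\nu\ell_{\nu'}$. So it sends monomials to monomials. Hence it
commutes with the bar involutions and preserves the integral forms. The map
$\iota$ commutes with the Kashiwara operators. It therefore preserves the
crystal lattices and sends $B_0(\nu+\nu')$ into $B_0(\nu)\ot B_0(\nu')$; no
element goes to zero, since each can be raised to $v_{\nu+\nu'}$. The
assertion follows from the uniqueness of the lifts.
\end{proof}

\begin{proof}[Proof of (2)]
The module $Y=T\ot V_0(\la)$ is a direct sum of tensor products as above,
so it has a canonical basis. Let $\iota_{ij}$ be the map $\iota$ from
$V_0(-\al_i-\al_j)$ to $V_i\ot V_j$, and let $\iota_i$ be the map $\iota$
from $V_0(\la-\al_i)$ to $V_i\ot V_0(\la)$. Put
\[
R=\sum_{a_{ij}=0}T\ot\Img(\iota_{ij}-\iota_{ji})\ot Y
+\sum_{\la(h_i)=0}T\ot\Img\iota_i ,
\]
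where $i$ and $j$ run over imaginary indices.

We claim that $R$ is the kernel of $\psi\colon Y\to V(\la)$. A module
$V_0(\nu)\ot M$ is generated from $v_\nu\ot M$ by the real $f_k$. Hence $R$
is the smallest subspace which is preserved by the real $f_k$ and by all
$\ell_i$, and which contains $(\ell_i\ell_j-\ell_j\ell_i)Y$ for $a_{ij}=0$
and $\ell_iv_\la$ for $\la(h_i)=0$. So $R\subset\Ker\psi$. Let the
imaginary $f_i$ act on $Y/R$ by $\ell_i$. The Serre relations hold, because
$f_k^{1-a_{ki}}v_i=0$. Thus $Y/R$ is a $\mathbf U^-$-module generated by
$v_\la$, and it satisfies the relations in \eqref{eq:pres}. It is therefore
a quotient of $V(\la)$, which proves the claim.

By Lemma \ref{lem:cartan}, $R$ is spanned by elements of the canonical
basis and by differences of two such elements. Hence the distinct non-zero
vectors $\psi(G(b))$ form an $\F$-basis of $V(\la)$. The map $\psi$ takes
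the monomials of $Y$ onto the vectors defining $V(\la)_\A$. So this basis
is bar-invariant, and its $\A$-span is $V(\la)_\A$. Its $\Az$-span is
$\psi(L_T\ot L_0(\la))=L(\la)$.

By the proof of Lemma \ref{lem:generate}, every element of the crystal of
$Y$ is obtained from $v_\la$ by the real $\tf_k$ and the $\ell_i$. So the
residues of our basis vectors lie in $B(\la)\cup\{0\}$. They form a basis
of $L(\la)/\m L(\la)$, and hence they are exactly the elements of $B(\la)$.
The lifts are unique, again because a bar-invariant element of $\A\cap\Az$
is an integer.
\end{proof}

\begin{proof}[Proof of (3)]
Fix $\al\in Q_+$, and let $\la(h_i)\to\infty$ for the finitely many $i$
occurring in $\al$. By \eqref{eq:pres}, we may identify
$\mathbf U^-_{-\beta}$ with $V(\la)_{\la-\beta}$ for $0\le\beta\le\al$.
This identification respects the integral forms and the bar involutions. By
\eqref{eq:Ef}, the operator $(1-q_i^2)E_i$ tends to $e_i'$ in the valuation
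topology. The map $e_i'$ is surjective, since it sends $f_i^nu$ to a
non-zero multiple of $f_i^{n-1}u$ when $e_i'u=0$. Hence the kernel of $E_i$
tends to that of $e_i'$. So the string decompositions and the Kashiwara
operators of $V(\la)$ tend to those of $\mathbf U^-$.

In these weights, $L(\infty)$ is a lattice generated by finitely many words
in the $\tf_i$. For large $\la$, the corresponding generators of $L(\la)$
are congruent to them modulo $\m L(\infty)$. By Nakayama's lemma the two
lattices coincide. For large $\la$, the two families of Kashiwara operators
also agree modulo $\m$ on this lattice. Thus (3) follows from (1) and (2).
\end{proof}

\begin{rem}
When $A$ is even and integral, and the $s_i$ and $\la(h_i)$ are integers,
the construction of this section takes place over $\Z[q,q^{-1}]$, and the
bases are those of \cite{JKK}. For the other matrices covered by Theorem
\ref{thm:main}, such as those of Example \ref{ex:herm}, we do not know
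whether the crystal basis of a simple module lifts to a bar-invariant basis
of a suitable integral form.
\end{rem}

\end{document}
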